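\documentclass[twoside,12pt,leqno]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{exa}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\def\<{\langle} \def\>{\rangle}
\newcommand{\one}{\mathbf{1}}

\title{\bf A Short Proof of Existence and Uniqueness for Evolution Equations with Locally Monotone Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of W.~Liu's existence and uniqueness theorem for evolution equations with locally monotone operators. It rests on one pointwise inequality: on bounded subsets of the pivot space, coercivity forces the monotonicity inequality whenever one argument is much larger than the other. The Galerkin limit is then identified by a single use of Fatou's lemma and Minty's trick, without pseudo-monotone operators. The same argument shows that the compact embedding can be dropped under the growth condition that gives uniqueness. We illustrate this with a Burgers type equation on the real line.
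\end{abstract}

\section{Main results}

We work in a Gelfand triple
$$ V\subseteq H\equiv H^*\subseteq V^*, $$
where $H$ is a real separable Hilbert space and $V$ is a real reflexive Banach space with a continuous dense embedding into $H$. The duality between $V^*$ and $V$ is written $\<\cdot,\cdot\>_V$, and it agrees with $\<\cdot,\cdot\>_H$ on $H\times V$. For $T>0$ we study the problem
\begin{equation}\label{eq}
 u'(t)=A(t,u(t))+b(t),\quad 0<t<T,\qquad u(0)=u_0\in H.
\end{equation}
Here $A:[0,T]\times V\to V^*$ is measurable in the sense that $t\mapsto A(t,v(t))$ is measurable for every $v\in L^1([0,T];V)$.

For monotone $A$, problem \eqref{eq} is solved by Galerkin approximation and Minty's trick \cite{Mi62,Li69}. Liu and R\"ockner \cite{LR10} allowed a defect of monotonicity whose coefficient depends on one of the two arguments. Liu \cite{L11} allowed it to depend on both, with no restriction on its growth, provided that $V\subseteq H$ is compact.

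Liu's proof has two stages. He first shows that $A(t,\cdot)$ is pseudo-monotone in the sense of Br\'ezis \cite{Br68}. He then transfers this property to the time-integrated operator by the method of Hirano and Shioji \cite{H89,S97}. The same route is taken in \cite{LR13}, in \cite[Section 2]{RSZ} and recently in \cite{LLZ}. The shortest earlier proof we know combines Liu's first stage with the Hirano--Landes lemma, in the form developed in \cite{BR,KR} from ideas of \cite{LM87}. That form needs no estimate of time derivatives. In this note both stages are replaced by an elementary inequality, after which the proof for monotone operators goes through almost unchanged.

The hypotheses are those of \cite{L11}. Fix $\alpha>1$ and $\beta\ge0$, and put $\alpha'=\alpha/(\alpha-1)$. We assume that there are constants $\delta>0$, $C\ge0$ and a nonnegative $f\in L^1([0,T];\mathbb R)$ with the following properties for all $t\in[0,T]$ and $v,v_1,v_2\in V$.
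\begin{enumerate}
\item[$(H1)$] (Hemicontinuity) $\<A(t,v_1+sv_2),v\>_V$ depends continuously on $s\in\mathbb R$.
\item[$(H2)$] (Local monotonicity) With measurable, locally bounded $\rho,\eta:V\to[0,\infty)$,
$$ \<A(t,v_1)-A(t,v_2),v_1-v_2\>_V\le\big(C+\rho(v_1)+\eta(v_2)\big)\|v_1-v_2\|_H^2. $$
\item[$(H3)$] (Coercivity)
$$ 2\<A(t,v),v\>_V\le-\delta\|v\|_V^\alpha+C\|v\|_H^2+f(t). $$
\item[$(H4)$] (Growth)
$$ \|A(t,v)\|_{V^*}\le\big(f(t)^{1/\alpha'}+C\|v\|_V^{\alpha-1}\big)\big(1+\|v\|_H^\beta\big). $$
\end{enumerate}

\begin{rem}
As in \cite{L11}, ``locally bounded'' means bounded on every ball of $V$. No rate of growth is imposed, so $\rho(u(t))$ and $\eta(u(t))$ need not be integrable along a solution. This is the obstacle to a direct use of Minty's trick.
\end{rem}

The following is the main theorem of \cite{L11}.

\begin{thm}[Liu]\label{T1}
Assume $(H1)$--$(H4)$ and let the embedding $V\subseteq H$ be compact. For every $u_0\in H$ and $b\in L^{\alpha'}([0,T];V^*)$ there is a function
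$$ u\in L^\alpha([0,T];V)\cap C([0,T];H),\qquad u'\in L^{\alpha'}([0,T];V^*), $$
which solves \eqref{eq} in the sense that
$$ \<u(t),v\>_H=\<u_0,v\>_H+\int_0^t\<A(s,u(s))+b(s),v\>_V\,ds,\quad t\in[0,T],\ v\in V. $$
It is the only such function if, for some $C,\gamma\ge0$,
\begin{equation}\label{gr}
 \rho(v)+\eta(v)\le C(1+\|v\|_V^\alpha)(1+\|v\|_H^\gamma),\quad v\in V.
\end{equation}
\end{thm}

\begin{rem}
(1) The idea is to use $(H2)$ only when $\|v_1\|_V$ is at most a fixed multiple of $1+f(t)^{1/\alpha}+\|v_2\|_V$. Beyond that threshold, and on bounded subsets of $H$, the left side of $(H2)$ is nonpositive by $(H3)$ and $(H4)$. The coefficient in $(H2)$ can therefore be chosen independently of $v_1$. It may fail to be integrable in time, but the left side has an integrable upper bound, and this is enough for Fatou's lemma.

(2) The earlier proofs need the pseudo-monotonicity lemma, the $L^1$-convergence of $\<A(\cdot,u_n),u_n-u\>_V$ for the Galerkin solutions $u_n$, and the extraction of an almost everywhere convergent subsequence. They also need two pointwise applications of pseudo-monotonicity, each followed by Fatou's lemma. Lemmas \ref{key} and \ref{minty} below replace all of these steps. We use neither the Aubin--Lions lemma nor a bound for $u_n'$. On the other hand, Hirano's method covers general pseudo-monotone operators, while ours uses $(H2)$.

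(3) Several ingredients are borrowed. The observation that coercivity gives a pointwise bound in $V$ wherever a pairing has the wrong sign comes from the proofs of Hirano's lemma; see \cite{H89,S97} and \cite[Section 2.1]{LR13}. Working with weak convergence in $H$ at each time follows \cite{LM87,BR,KR}. Minty's trick with a defect controlled by a compact norm goes back at least to Dubinskii \cite{Du68}. It is also used in \cite[Section 3]{RSZ}, under growth restrictions on $\rho,\eta$ and after a separate proof of strong convergence. Lemma \ref{gal} is standard; compare \cite[Section 3.2]{SZ}. Our contribution is the one-sided inequality \eqref{main} and its direct use in Lemma \ref{minty}.
\end{rem}

A few more lines remove the compactness assumption when \eqref{gr} holds.

\begin{thm}\label{T2}
Assume $(H1)$--$(H4)$ and \eqref{gr}. Then the existence and uniqueness assertions of Theorem \ref{T1} hold whether or not $V\subseteq H$ is compact.
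\end{thm}

For $\rho\equiv0$ or $\eta\equiv0$ this is noted in \cite[Remark 1.2(2)]{LR13}. We have not found the general case in the literature.

Section 2 proves the two theorems, and Section 3 applies Theorem \ref{T2} on an unbounded domain.

\section{Proofs of Main Theorems}

\subsection{Proof of Theorem \ref{T1}}

The argument has four steps.

Step 1: coercivity turns $(H2)$ into a one-sided inequality.

Step 2: the Galerkin equations have uniformly bounded solutions, and we pass to weak limits.

Step 3: Fatou's lemma and Minty's trick identify the limit of the nonlinear term.

Step 4: Gronwall's lemma gives uniqueness.

\medskip
We may assume that $b=0$. Indeed, by Young's inequality $A+b$ satisfies $(H1)$--$(H4)$ with the same $\rho$ and $\eta$, with $\delta/2$ in place of $\delta$, and with a large multiple of $f+\|b\|_{V^*}^{\alpha'}$ in place of $f$. Compactness of $V\subseteq H$ is not used in the four lemmas below.

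\begin{lem}\label{key}
For every $M>0$ there are a constant $K\ge1$ and a nondecreasing function $\ell:[1,\infty)\to[0,\infty)$ with the following property. If $r\ge1$, $t\in[0,T]$ and $x,y\in V$ satisfy
$$ \|x\|_H\le M,\qquad \|y\|_H\le M,\qquad \|y\|_V\le r,\qquad f(t)\le r^\alpha, $$
then
\begin{equation}\label{main}
 \<A(t,x)-A(t,y),x-y\>_V\le\min\big\{Kr^\alpha,\ \ell(r)\|x-y\|_H^2\big\}\,\one_{\{\|x\|_V\le Kr\}}.
\end{equation}
\end{lem}

\begin{proof}
Write $\|x\|_V=\sigma r$. By $(H3)$ and $(H4)$,
\begin{align*}
 \<A(t,x),x\>_V+\<A(t,y),y\>_V&\le\big(-\tfrac\delta2\sigma^\alpha+CM^2+1\big)r^\alpha,\\
 |\<A(t,x),y\>_V|+|\<A(t,y),x\>_V|&\le(1+M^\beta)\big(1+C\sigma^{\alpha-1}+(1+C)\sigma\big)r^\alpha.
\end{align*}
Hence the left side of \eqref{main} is at most $\varphi(\sigma)r^\alpha$, where
$$ \varphi(\sigma)=-\tfrac\delta2\sigma^\alpha+c\,(1+\sigma+\sigma^{\alpha-1}) $$
and $c$ depends only on $C,M,\beta$. Since $\alpha>1$, we have $\varphi(\sigma)\to-\infty$ as $\sigma\to\infty$. Choose $K\ge1$ such that $\varphi\le K$ on $[0,K]$ and $\varphi\le0$ on $(K,\infty)$. This proves \eqref{main} for $\sigma>K$, and it gives the bound $Kr^\alpha$ for $\sigma\le K$. The other bound for $\sigma\le K$ is $(H2)$, with
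\begin{equation}\label{ell}
 \ell(r)=C+\sup_{B_r}\rho+\sup_{B_r}\eta,\qquad B_r=\{v\in V:\|v\|_V\le Kr,\ \|v\|_H\le M\}.
\end{equation}
\end{proof}

Put $X=L^\alpha([0,T];V)$. This space is reflexive, with dual $X^*=L^{\alpha'}([0,T];V^*)$. By $(H4)$, the map $v\mapsto A(\cdot,v)$ sends bounded subsets of $X\cap L^\infty([0,T];H)$ to bounded subsets of $X^*$. Apart from basic functional analysis and Gronwall's lemma, we use two textbook results.

\medskip
\noindent{\it Carath\'eodory's theorem} \cite[Section I.5]{Ha80}. Let $G:[0,T]\times\mathbb R^m\to\mathbb R^m$ be measurable in $t$, continuous in $x$, and bounded on each ball by an integrable function of $t$. For any initial value, the equation $x'=G(t,x)$ has either an absolutely continuous solution on $[0,T]$, or an unbounded locally absolutely continuous solution on some $[0,\tau)$ with $\tau\le T$.

\medskip
\noindent{\it The energy formula} \cite[Proposition 23.23]{Z90}. Let $u\in X$, $w\in X^*$, $u_0\in H$, and suppose that $u(t)=u_0+\int_0^tw(s)\,ds$ in $V^*$ for all $t$. Then $u\in C([0,T];H)$ and
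\begin{equation}\label{energy}
 \|u(t)\|_H^2=\|u_0\|_H^2+2\int_0^t\<w(s),u(s)\>_V\,ds,\quad t\in[0,T].
\end{equation}

Since $V$ is reflexive, $H$ is dense in $V^*$. Thus $V^*$ is separable, and so is $V$. Choose a dense sequence $(e_i)$ in $V$ and let $H_n=\operatorname{span}\{e_1,\dots,e_n\}$. Define $P_n:V^*\to H_n$ by $\<P_ny,e\>_H=\<y,e\>_V$ for all $e\in H_n$. On $H$ this is the orthogonal projection, so $P_nu_0\to u_0$ in $H$. The Galerkin equation is
\begin{equation}\label{galerkin}
 u_n'(t)=P_nA(t,u_n(t)),\qquad u_n(0)=P_nu_0.
\end{equation}

\begin{lem}\label{gal}
Equation \eqref{galerkin} has a solution $u_n:[0,T]\to H_n$, and
$$ \sup_n\Big(\sup_{t\in[0,T]}\|u_n(t)\|_H+\|u_n\|_X+\|A(\cdot,u_n)\|_{X^*}\Big)<\infty. $$
\end{lem}

\begin{proof}
We first check that $P_nA(t,\cdot)$ is continuous on $H_n$. Let $x_k\to x$ in $H_n$. The sequence $P_nA(t,x_k)$ is bounded by $(H4)$; let $\xi\in H_n$ be any cluster point. For $e\in H_n$ and $|s|\le1$, apply $(H2)$ to $x_k$ and $x-se$ and pass to the limit. This gives
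$$ s\,\<\xi-A(t,x-se),e\>_V\le c\,s^2 $$
with $c$ independent of $s$. Divide by $|s|$ and let $s\to0$ from either side. By $(H1)$ we get $\xi=P_nA(t,x)$, which proves continuity.

Condition $(H4)$ also supplies the integrable bound in Carath\'eodory's theorem. On its interval of existence, a solution satisfies
\begin{equation}\label{energyn}
 \|u_n(t)\|_H^2=\|P_nu_0\|_H^2+2\int_0^t\<A(s,u_n(s)),u_n(s)\>_V\,ds.
\end{equation}
By $(H3)$ and Gronwall's lemma,
$$ \|u_n(t)\|_H^2+\delta\int_0^t\|u_n(s)\|_V^\alpha\,ds\le\big(\|u_0\|_H^2+\|f\|_{L^1}\big)e^{CT}. $$
So there is a solution on all of $[0,T]$, and the first two bounds hold. The third follows from $(H4)$.
\end{proof}

We now pass to a subsequence, the only one needed below, such that $u_n\rightharpoonup\bar u$ in $X$ and $A(\cdot,u_n)\rightharpoonup w$ in $X^*$. Define
\begin{equation}\label{defu}
 u(t)=u_0+\int_0^tw(s)\,ds\in V^*,\quad t\in[0,T].
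\end{equation}

\begin{lem}\label{lim}
We have $u=\bar u$ a.e., $u\in C([0,T];H)$, and $u_n(t)\rightharpoonup u(t)$ in $H$ for every $t$. Moreover, for each $v\in X\cap L^\infty([0,T];H)$ and $t\in[0,T]$, as $n\to\infty$,
\begin{equation}\label{id}
\begin{split}
 &\int_0^t\<A(s,u_n)-A(s,v),u_n-v\>_V\,ds\\
 &\qquad=\int_0^t\<w-A(s,v),u-v\>_V\,ds+\tfrac12\|u_n(t)-u(t)\|_H^2+o(1).
\end{split}
\end{equation}
\end{lem}

\begin{proof}
Fix $i$ and $t$. For $n\ge i$,
$$ \<u_n(t),e_i\>_H=\<u_0,e_i\>_H+\int_0^t\<A(s,u_n(s)),e_i\>_V\,ds\ \longrightarrow\ \<u(t),e_i\>_V. $$
The sequence $u_n(t)$ is bounded in $H$ and $(e_i)$ is dense in $V$. Hence $u(t)\in H$ and $u_n(t)\rightharpoonup u(t)$ in $H$. The functions $\<u_n,e_i\>_H$ converge boundedly to $\<u,e_i\>_H$, and weakly in $L^\alpha([0,T])$ to $\<\bar u,e_i\>_H$. Thus $u=\bar u$ a.e., and the energy formula applies to $u$. Subtracting \eqref{energy} from \eqref{energyn} gives
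\begin{align*}
 \int_0^t\big(\<A(s,u_n),u_n\>_V-\<w,u\>_V\big)ds&=\tfrac12\big(\|u_n(t)\|_H^2-\|u(t)\|_H^2\big)+o(1)\\
 &=\tfrac12\|u_n(t)-u(t)\|_H^2+o(1).
\end{align*}
Now expand the left side of \eqref{id}. Its other three terms pass to the limit by weak convergence, since $v\in X$ and $A(\cdot,v)\in X^*$.
\end{proof}

It remains to show that $w=A(\cdot,u)$. Take $K$ and $\ell$ from Lemma \ref{key} with $M=1+\sup_{n,t}\|u_n(t)\|_H$, and note that $\|u(t)\|_H\le M-1$. For a.e.\ $t$ put
$$ r(t)=1+f(t)^{1/\alpha}+\|u(t)\|_V,\qquad L(t)=\ell(r(t)),\qquad \chi_n(t)=\one_{\{\|u_n(t)\|_V\le Kr(t)\}}. $$
Then $r^\alpha$ is integrable, and $L$ is measurable and finite a.e. Neither depends on $n$.

\begin{lem}\label{minty}
Suppose that
\begin{equation}\label{conv}
 \chi_n(t)\|u_n(t)-u(t)\|_H\to0\quad\text{for a.e. }t.
\end{equation}
Then $w(t)=A(t,u(t))$ for a.e.\ $t$.
\end{lem}

\begin{proof}
Fix $z\in V$ with $\|z\|_V\le1$ and $\|z\|_H\le1$. The function
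$$ \psi(t)=\<w(t)-A(t,u(t)-z),z\>_V $$
is integrable. We claim that $E=\{t:\psi(t)>L(t)\|z\|_H^2\}$ is a null set. Put
$$ v=u-\one_Ez,\qquad g_n=\<A(\cdot,u_n)-A(\cdot,v),u_n-v\>_V. $$
Lemma \ref{key}, with $x=u_n(t)$, $y=v(t)$ and $r=r(t)$, shows that a.e.
$$ g_n\le Kr^\alpha\qquad\text{and}\qquad g_n\le L\,\big(\chi_n\|u_n-u\|_H+\one_E\|z\|_H\big)^2. $$
The first bound allows us to apply Fatou's lemma to $Kr^\alpha-g_n$. The second bound and \eqref{conv} give $\limsup_ng_n\le\one_EL\|z\|_H^2$. Together with \eqref{id} at $t=T$, this yields
$$ \int_E\psi\,dt\le\limsup_{n\to\infty}\int_0^Tg_n\,dt\le\int_0^T\limsup_{n\to\infty}g_n\,dt\le\int_EL\|z\|_H^2\,dt. $$
But $\psi$ is integrable and $\psi>L\|z\|_H^2\ge0$ on $E$. So $E$ is null.

Apply the claim to the countably many vectors $z=\pm e_i/k$, where $k$ is an integer larger than $\|e_i\|_V$ and $\|e_i\|_H$. For all $t$ outside a single null set,
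$$ \pm\<w(t)-A(t,u(t)\mp e_i/k),e_i\>_V\le L(t)\|e_i\|_H^2/k. $$
Letting $k\to\infty$ and using $(H1)$, we obtain $\<w(t)-A(t,u(t)),e_i\>_V=0$ for every $i$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{T1}.}
(i) Existence: For a.e.\ $t$, the sequence $\chi_n(t)(u_n(t)-u(t))$ is bounded in $V$ by $(K+1)r(t)$, and it tends weakly to $0$ in $H$ by Lemma \ref{lim}. Since the embedding is compact, it tends to $0$ in the norm of $H$. This is \eqref{conv}, so $w=A(\cdot,u)$. By \eqref{defu} and Lemma \ref{lim}, $u$ is a solution with the stated regularity.

(ii) Uniqueness: Let $u$ and $\tilde u$ be solutions with the same data. Both are bounded in $H$. The energy formula for $u-\tilde u$, together with $(H2)$ and \eqref{gr}, gives a constant $c$ such that
$$ \|u(t)-\tilde u(t)\|_H^2\le c\int_0^t\big(1+\|u(s)\|_V^\alpha+\|\tilde u(s)\|_V^\alpha\big)\|u(s)-\tilde u(s)\|_H^2\,ds. $$
The first factor in the integrand is integrable, so $u=\tilde u$ by Gronwall's lemma. \qed

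\subsection{Proof of Theorem \ref{T2}}

Compactness was used above only to obtain \eqref{conv}, so it suffices to derive \eqref{conv} from \eqref{gr}. By \eqref{gr} and \eqref{ell} there is a constant $c$ with $\ell(r)\le cr^\alpha$ for $r\ge1$. Hence $L$ is integrable. The function
$$ d(t)=\limsup_{n\to\infty}\|u_n(t)-u(t)\|_H^2 $$
is bounded and measurable. Using \eqref{id} with $v=u$, then Lemma \ref{key}, and then Fatou's lemma with the majorant $4M^2L$, we find
\begin{align*}
 d(t)&=2\limsup_{n\to\infty}\int_0^t\<A(s,u_n)-A(s,u),u_n-u\>_V\,ds\\
 &\le2\limsup_{n\to\infty}\int_0^tL(s)\|u_n(s)-u(s)\|_H^2\,ds\le2\int_0^tL(s)d(s)\,ds.
\end{align*}
Gronwall's lemma gives $d\equiv0$, which implies \eqref{conv}. \qed

\section{Application to examples}

The applications in \cite{L11} are set on bounded domains, where the embedding is compact. Theorem \ref{T2} removes this restriction whenever $(H1)$--$(H4)$ and \eqref{gr} can be checked. As an illustration we treat a Burgers--reaction--diffusion equation on the line, allowing a cubic flux.

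\begin{exa}
Let $F,g:\mathbb R\to\mathbb R$ vanish at $0$ and satisfy, for all $p,q\in\mathbb R$,
$$ |F(p)-F(q)|+|g(p)-g(q)|\le C(1+p^2+q^2)|p-q|,\qquad g(p)p\le Cp^2. $$
Let $V=W^{1,2}(\mathbb R)$ and $H=L^2(\mathbb R)$. For all $u_0\in H$ and $h\in L^2([0,T];V^*)$, the problem
$$ u'=\partial_x^2u+\partial_xF(u)+g(u)+h,\qquad u(0)=u_0, $$
has exactly one solution in $L^2([0,T];V)\cap C([0,T];H)$.
\end{exa}

\begin{proof}
Take $\|v\|_V^2=\|v\|_H^2+\|\partial_xv\|_H^2$ and $A(v)=\partial_x^2v+\partial_xF(v)+g(v)$. Below, $c$ denotes a constant depending only on $C$. For $u,v\in V$ we have $\|v\|_\infty^2\le\|v\|_H\|v\|_V$ and
$$ \|F(u)-F(v)\|_H+\|g(u)-g(v)\|_H\le2C\big(1+\|u\|_\infty^2+\|v\|_\infty^2\big)\|u-v\|_H. $$
Thus $A:V\to V^*$ is continuous and $\|A(v)\|_{V^*}\le c\|v\|_V(1+\|v\|_H^2)$. This gives $(H1)$, and $(H4)$ with $\alpha=\beta=2$. Since $\int_{\mathbb R}F(v)\partial_xv\,dx=0$, we also have
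$$ \<A(v),v\>_V\le-\|v\|_V^2+(1+C)\|v\|_H^2, $$
which is $(H3)$. Finally, by Young's inequality,
\begin{align*}
 \<A(u)-A(v),u-v\>_V&\le\tfrac14\|F(u)-F(v)\|_H^2+\|g(u)-g(v)\|_H\|u-v\|_H\\
 &\le c\big(1+\|u\|_\infty^4+\|v\|_\infty^4\big)\|u-v\|_H^2.
\end{align*}
So $(H2)$ and \eqref{gr} hold with $\rho(v)=\eta(v)=c\|v\|_H^2\|v\|_V^2$ and $\gamma=2$, and Theorem \ref{T2} applies.
\end{proof}

\end{document}
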